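\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\db}{\bar\partial}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Singular values of Hankel operators]{Singular values of Hankel operators on weighted Bergman spaces: optimal weights and optimal decay rates}
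\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the decay of the singular values of a Hankel operator $H_f$ on a weighted Bergman space over a planar domain is described by the non-increasing rearrangement of the IDA function of $f$. The description holds whenever the Bergman density $\omega(z)K(z,z)$ varies slowly and the decay rate is doubling, and neither condition can be relaxed. No smoothness or curvature condition is placed on the weight, because we show that slow variation alone implies a H\"ormander type estimate for $\db$. For anti-analytic symbols we obtain two-sided estimates of each singular value, with no assumption on the rate of decay.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\C$ be a domain and let $dA$ be area measure. A \emph{weight} is a continuous function $\omega:\Omega\to(0,\infty)$ for which the Bergman space
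$$A^2_\omega:=\Hol(\Omega)\cap L^2_\omega,\qquad L^2_\omega:=L^2(\Omega,\omega\,dA),$$
is not $\{0\}$. Let $K$ be its reproducing kernel and $K_z:=K(\cdot,z)$. Dividing out zeros shows that $K(z,z)>0$ everywhere. We put
$$\tau(z):=\big(\omega(z)K(z,z)\big)^{-1/2},\qquad d\lambda:=\frac{dA}{\tau^2},\qquad D_r(z):=\{w\in\C:|w-z|<r\tau(z)\}.$$
Let $\cS$ be the set of measurable $f$ with $fK_z\in L^2_\omega$ for all $z\in\Omega$, and let $P$ be the orthogonal projection of $L^2_\omega$ onto $A^2_\omega$. For $f\in\cS$, the Hankel operator $H_fg:=fg-P(fg)$ is defined on the linear span of the kernels. Its singular values are denoted by $s_n(H_f)$, $n\in\N=\{0,1,\dots\}$.

The size of $H_f$ is governed by the local distance from $f$ to the holomorphic functions. If $D_\delta(z)\subset\Omega$ for all $z$, the \emph{IDA function} of $f$ is
$$G_\delta(f)(z):=\inf_{h\in\Hol(D_\delta(z))}\Big(\frac1{A(D_\delta(z))}\int_{D_\delta(z)}|f-h|^2\,dA\Big)^{1/2}.$$
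It was used by Luecking \cite{Lu} on the disc, and by Hu and Virtanen \cite{HV1,HV2} on Fock spaces, to characterize bounded, compact and Schatten class Hankel operators. For measurable $F\ge0$ we write
$$F^*(x):=\inf\{t>0:\lambda(\{F>t\})\le x\},\qquad x\ge0,$$
for its non-increasing rearrangement. A \emph{rate} is a non-decreasing function $\rho:[0,\infty)\to(0,\infty)$. This paper concerns the equivalence
\begin{equation}\label{equiv}
s_n(H_f)\lesssim 1/\rho(n)\ \text{ for all }n\in\N\quad\Longleftrightarrow\quad (G_\delta(f))^*(n)\lesssim1/\rho(n)\ \text{ for all }n\in\N.
\end{equation}

Earlier results involve two classes of weights, recalled in Section \ref{weights}. The class $\cW(\Omega)$ of \cite{EMMN} is defined by four conditions on the kernel. Its subclass $\cW^*(\Omega)$, from \cite{BEMN}, requires in addition that $\log\omega$ be $C^2$ and satisfy one of two curvature conditions. The following is known for compact operators.
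\begin{enumerate}
\item[(A)] Fan, Wang and Zeng \cite[Theorem 1.4]{FWZ} proved \eqref{equiv} for $\omega\in\cW^*(\Omega)$ when $\rho(x)/x^\gamma$ decreases for some $\gamma<1$. They proved the implication from right to left for every $\gamma>0$.
\item[(B)] Liu, Wang and Xia \cite{LWX} recently proved the other implication for every $\gamma>0$, again for $\omega\in\cW^*(\Omega)$.
\item[(C)] For $\omega\in\cW^*(\D)$, holomorphic $\phi$ and $\gamma<1$, Bourass, El-Fallah, Marrhich and Naqos \cite{BEMN} proved that $s_n(H_{\bar\phi})\asymp1/\rho(n)$ if and only if $(\tau|\phi'|)^*(n)\asymp1/\rho(n)$.
\item[(D)] For positive Toeplitz operators, El-Fallah and El Ibbaoui \cite{EE} proved the analogues of these statements for all $\omega\in\cW(\Omega)$ and $\gamma>0$. They also gave counterexamples for rates with $\rho(x)=o(\rho(2x))$.
\end{enumerate}
The curvature conditions in (A)--(C) are there to provide an $L^2$ estimate for $\db$, which is not needed in (D). This leaves three questions. For which weights is \eqref{equiv} true? For which rates? And can the two sequences be compared term by term, without a rate?

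\subsection{Our results}
The answers to the first two questions are given by the following conditions.

\begin{definition}\label{defV}
A weight $\omega$ belongs to $\cV(\Omega)$ if there are $\eta\in(0,1]$ and $C_0\ge1$ such that, for every $z\in\Omega$,
\begin{equation}\label{sv}
D_\eta(z)\subset\Omega\qquad\text{and}\qquad C_0^{-1}\tau(z)\le\tau(w)\le C_0\tau(z)\quad\text{for }w\in D_\eta(z).
\end{equation}
A rate $\rho$ is \emph{doubling} if $\sup_{x\ge0}\rho(2x+1)/\rho(x)<\infty$.
\end{definition}

Condition \eqref{sv} is a part of the definition of $\cW(\Omega)$, so $\cW^*(\Omega)\subset\cW(\Omega)\subset\cV(\Omega)$. The rates in (A)--(C) are doubling. For $\omega\in\cV(\Omega)$, the constant $\delta_\omega>0$ below is given explicitly in \eqref{constants}. Our main result is as follows.

\begin{theorem}\label{main}
Let $\omega$ be a weight on $\Omega$ and let $\rho$ be a rate.
\begin{enumerate}
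\item Suppose that $\omega\in\cV(\Omega)$, $0<\delta\le\delta_\omega$ and $\rho$ is doubling. Then \eqref{equiv} holds for every $f\in\cS$. It also holds with $\asymp$ in place of $\lesssim$ on both sides.
\item Suppose that $\omega\in\cV(\Omega)$, $0<\delta\le\delta_\omega$ and $\rho$ is not doubling. Then there is a bounded $f$ such that $H_f$ is compact, $(G_\delta(f))^*\le1/\rho$, and
$$\limsup_{n\to\infty}\rho(n/\Lambda)\,s_n(H_f)=\infty\qquad\text{for every }\Lambda\ge1.$$
\item Suppose that $\omega\notin\cV(\Omega)$, and let $\delta>0$ be such that $D_\delta(z)\subset\Omega$ for all $z$. Then there is $f\in\cS$ with $s_n(H_f)\lesssim2^{-\sqrt n}$ and $(G_\delta(f))^*(0)=\infty$. In particular, \eqref{equiv} fails for every doubling rate.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) extends (A) and (B) to all of $\cW(\Omega)$ and beyond. The extension cannot be obtained by replacing $\omega$ with a comparable weight: Example \ref{exterior} gives a weight in $\cW(\Omega)$ that is not comparable to any weight in $\cW^*(\Omega)$. Part (1) also shows that $s_n(H_f)\asymp(G_\delta(f))^*(n)$ as soon as the reciprocal of either sequence is doubling. Part (2) applies to every weight in $\cV(\Omega)$ and every non-doubling rate. In part (3), it is already the criterion for boundedness that fails.
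\end{remark}

Part (1) follows from an estimate in which no rate appears. Let $N(t,T):=\#\{n\in\N:s_n(T)>t\}$ and $\log_+:=\max\{\log,0\}$.

\begin{theorem}\label{counting}
Let $\omega\in\cV(\Omega)$ and $0<\delta\le\delta_\omega$. There is $C=C(\eta,C_0,\delta)\ge1$ such that, for all $f\in\cS$ and $t>0$,
\begin{equation}\label{count}
\frac1C\,\lambda(\{G_\delta(f)>Ct\})\le N(t,H_f)\le C\int_\Omega\log_+\frac{C\,G_\delta(f)}{t}\,d\lambda.
\end{equation}
\end{theorem}

The logarithm cannot be improved, even on the unweighted Bergman space (Example \ref{log}). The upper bound is a counting function counterpart of the concave trace estimate for Toeplitz operators in \cite{EE}. For $\omega\in\cW^*(\Omega)$, a lower bound of this kind is the tool behind (B), and for that half of \eqref{count} we claim only the larger class of weights.

Let $MO_\delta(f)(z)$ be defined as $G_\delta(f)(z)$, but with the infimum taken over constants.

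\begin{coro}\label{lorentz}
Let $\omega\in\cV(\Omega)$, $0<\delta\le\delta_\omega$ and $f\in\cS$.
\begin{enumerate}
\item $\|H_f\|\asymp\|G_\delta(f)\|_{L^\infty}$, and $\|\{s_n(H_f)\}\|_{\ell^{p,q}}\asymp\|G_\delta(f)\|_{L^{p,q}(\lambda)}$ for all $0<p<\infty$ and $0<q\le\infty$.
\item These statements and Theorem \ref{main}\,(1) remain true if $s_n(H_f)$ is replaced by $\max\{s_n(H_f),s_n(H_{\bar f})\}$ and $G_\delta(f)$ by $MO_\delta(f)$.
\end{enumerate}
\end{coro}

By Theorem \ref{main}\,(2), the third question has a negative answer for general symbols. For anti-analytic symbols the answer is positive, and this removes the rate from (C).

\begin{theorem}\label{anti}
Let $\omega\in\cV(\Omega)$. There is $C=C(\eta,C_0)\ge1$ such that, for every $\phi\in\Hol(\Omega)$ with $\bar\phi\in\cS$ and $\tau|\phi'|$ bounded,
\begin{equation}\label{termwise}
\frac1C\,(\tau|\phi'|)^*(Cn)\le s_n(H_{\bar\phi})\le C\,(\tau|\phi'|)^*(n/C),\qquad n\in\N.
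\end{equation}
If moreover $\Omega=\D$, $\tau(z)\asymp1-|z|$ and $\tau(z)|\phi'(z)|\to0$ as $|z|\to1$, then
\begin{equation}\label{exact}
s_n(H_{\bar\phi})\asymp(\tau|\phi'|)^*(n),\qquad n\in\N,
\end{equation}
with constants depending only on $\omega$.
\end{theorem}

In particular, \eqref{exact} holds for every compact $H_{\bar\phi}$ on every standard Bergman space. All our upper bounds depend on the next theorem.

\begin{theorem}\label{dbar}
Let $\omega\in\cV(\Omega)$. There is $C=C(\eta,C_0)$ such that, whenever $\tau g\in L^2_\omega$, the equation $\db u=g$ has a distributional solution with
$$\int_\Omega|u|^2\,\omega\,dA\le C\int_\Omega\tau^2|g|^2\,\omega\,dA.$$
\end{theorem}

\subsection{Difficulties and our strategy}
For $\omega\in\cW^*(\Omega)$, Theorem \ref{dbar} follows from theorems of H\"ormander and Berndtsson; see \cite[Lemma 3.2]{BEMN}. A weight in $\cV(\Omega)$ comes with no curvature information and no off-diagonal decay of its kernel, so we argue differently. We apply the Cauchy--Pompeiu formula to a test function multiplied by $K_z$. The operator that results is the Bergman projection with its kernel multiplied by $1/(z-w)$. Away from the diagonal this factor is a Schur multiplier, which gives the dual estimate on each region where $\tau$ has a fixed order of magnitude. Summing over $L$ scales loses a factor $L$, whereas cutting off to $L$ scales costs only $L^{-2}$, so the error can be absorbed. This last step is modelled on Wannebo's proof of Hardy's inequality \cite{Wa}. Indeed, for $\omega\equiv1$ and $\tau$ comparable to the boundary distance, the dual estimate is Hardy's inequality, for which see also \cite{An}.

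For the upper bound in \eqref{count} we combine Theorem \ref{dbar} with Luecking's decomposition of the symbol, and restrict $H_f$ to functions with prescribed zeros. For anti-analytic symbols a second absorption argument shows that zeros of bounded order suffice, which removes the logarithm.

\subsection{Organization of our paper}
Section \ref{prelim} contains the local theory of the class $\cV(\Omega)$. Theorem \ref{dbar} is proved in Section \ref{sec:dbar}. Section \ref{sec:main} contains the proofs of Theorem \ref{counting}, Theorem \ref{main}\,(1) and Corollary \ref{lorentz}. Section \ref{sec:anti} treats anti-analytic symbols. The remaining parts of Theorem \ref{main} and two examples are in Section \ref{sec:sharp}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
The norm and inner product of $L^2_\omega$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We put $\|g\|_E^2:=\int_E|g|^2\omega\,dA$ and $k_z:=K_z/\|K_z\|$. The indicator function of $E$ is $\chi_E$, and $\Delta:=\partial\db$. Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $\eta$, $C_0$ and $\delta$. In statements involving a rate they may also depend on $\rho$ and $f$.

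\subsection{Singular values}
For a bounded operator $T$ between Hilbert spaces we set $s_n(T):=\inf\{\|T-F\|:\operatorname{rank}F\le n\}$, so compactness is not required. For unbounded $T$ we set $s_n(T):=\infty$ for all $n$. We use the min--max principle in the following form.
\begin{itemize}
\item If $\|Tg\|\le t\|g\|$ on a closed subspace of codimension at most $M$, then $N(t,T)\le M$.
\item If $\|Tg\|\ge t\|g\|$ on a subspace of dimension $M\ge1$, then $s_{M-1}(T)\ge t$.
\end{itemize}

\begin{lemma}\label{trace}
Let $\ell_1,\dots,\ell_M$ be linear functionals on a Hilbert space with $\|\ell_j\|\ge1$ and $\sum_j|\ell_j(g)|^2\le\beta\|g\|^2$ for all $g$. Then $\sum_j|\ell_j(g)|^2\ge\frac12\|g\|^2$ on a subspace of dimension at least $M/(2\beta)$.
\end{lemma}
\begin{proof}
The positive operator with quadratic form $\sum_j|\ell_j(g)|^2$ has rank at most $M$, norm at most $\beta$ and trace at least $M$. If $d$ of its eigenvalues are at least $1/2$, then $M\le d\beta+M/2$.
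\end{proof}

\subsection{The classes of weights}\label{weights}
Let $\partial_\infty\Omega$ be the boundary of $\Omega$ in the Riemann sphere. The class $\cW(\Omega)$ consists of the weights such that:
\begin{enumerate}
\item[(H1)] $\|K_z\|\to\infty$ as $z\to\partial_\infty\Omega$;
\item[(H2)] $k_z(\zeta)\to0$ as $z\to\partial_\infty\Omega$, for each $\zeta\in\Omega$;
\item[(H3)] $\tau(z)\le C\min\{1,\operatorname{dist}(z,\partial\Omega)\}$;
\item[(H4)] for some $\eta>0$, $\tau(w)\asymp\tau(z)$ and $|\langle k_z,k_w\rangle|\gtrsim1$ whenever $w\in D_\eta(z)$.
\end{enumerate}
A weight $\omega=e^{-\varphi}\in\cW(\Omega)$ with $\varphi\in C^2$ is in $\cW^*(\Omega)$ if either
\begin{equation}\label{curv1}
\tau^2\Delta\varphi\gtrsim1,
\end{equation}
or there are a subharmonic $\psi\ge0$ and $t\in(-1,0)$ with
\begin{equation}\label{curv2}
\tau^2\Delta\psi\gtrsim1,\qquad|\partial\psi|^2\le\Delta\psi,\qquad\Delta\varphi\ge t\Delta\psi.
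\end{equation}

In $\cV(\Omega)$ the function $\tau$ may be unbounded. For instance, by Koebe's theorem the weight $\omega\equiv1$ is in $\cV(\Omega)$ for every simply connected $\Omega\ne\C$. By the kernel estimates of \cite{MO}, the weights of all doubling Fock spaces are in $\cV(\C)$.

From now until the end of Section \ref{sec:rate} we assume $\omega\in\cV(\Omega)$, and we set
\begin{equation}\label{constants}
B:=3C_0^2,\qquad r_0:=\frac12\min\Big\{\eta,\frac1{\sqrt{2\pi}\,C_0}\Big\},\qquad\delta_\omega:=\frac{r_0}{2B}.
\end{equation}
We first show that the kernel bound in (H4) is automatic.

\begin{lemma}\label{kernel}
If $w\in D_{r_0}(z)$, then $|\langle k_z,k_w\rangle|^2\ge\frac12$. Consequently, for measurable $E\subset D_{r_0}(z)$ and measurable $g$,
\begin{equation}\label{triv}
\|g\|_E^2\asymp\frac1{\tau(z)^2}\int_E\Big|\frac g{k_z}\Big|^2\,dA.
\end{equation}
\end{lemma}
\begin{proof}
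Let $r=2r_0$. Every $g\in A^2_\omega$ satisfies $|g|^2\omega\le\tau^{-2}\|g\|^2$, and $\lambda(D_r(z))\le\pi r^2C_0^2\le\frac12$. So at least half of $\|g\|^2$ comes from outside $D_r(z)$, and
\begin{equation}\label{uncertainty}
r\tau(z)\|g\|\le\sqrt2\,\|(\cdot-z)g\|.
\end{equation}
The function $h:=k_w-\langle k_w,k_z\rangle k_z$ vanishes at $z$, so $g:=h/(\cdot-z)$ belongs to $A^2_\omega$. By \eqref{uncertainty},
$$\|h\|^2=\langle h,k_w\rangle=\frac{|w-z|\,|g(w)|}{\|K_w\|}\le r_0\tau(z)\|g\|\le\frac{\|h\|}{\sqrt2}.$$
Hence $1-|\langle k_z,k_w\rangle|^2=\|h\|^2\le\frac12$. Since $|k_z(w)|^2\omega(w)=|\langle k_z,k_w\rangle|^2\tau(w)^{-2}$, \eqref{triv} follows.
\end{proof}

\subsection{Hankel operators}
If $f\in\cS$, then $f\in L^2_{\rm loc}(\Omega)$, because $K_z(z)\ne0$. If $g$ is a finite linear combination of kernels, then
\begin{equation}\label{hol}
fg-H_fg\in\Hol(\Omega)\qquad\text{and}\qquad H_fg\perp A^2_\omega.
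\end{equation}
When $H_f$ is bounded, \eqref{hol} extends to all $g\in A^2_\omega$, since convergence in $A^2_\omega$ implies locally uniform convergence. Whenever \eqref{hol} holds, we have
\begin{equation}\label{minimal}
\|H_fg\|\le\|u\|\qquad\text{for every }u\in L^2_\omega\text{ with }fg-u\in\Hol(\Omega),
\end{equation}
because $u-H_fg\in A^2_\omega$. These facts hold for every weight.

\subsection{Technical lemmas}
By \eqref{sv}, if $r\le\eta$ and $D_r(z)$ meets $D_r(w)$, then
\begin{equation}\label{engulf}
\tau(w)\le C_0^2\tau(z)\qquad\text{and}\qquad D_r(w)\subset D_{Br}(z).
\end{equation}
This gives the usual covering lemma; compare \cite{EMMN}. Constants attached to it may depend on $\kappa$, which will always be $\delta$ or $\delta/(2B)$.

\begin{lemma}\label{lattice}
Let $0<\kappa\le\delta_\omega$. There is an infinite sequence $\{z_j\}$ in $\Omega$ such that the discs $R_j:=D_\kappa(z_j)$ and $aR_j:=D_{a\kappa}(z_j)$ have the following properties.
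\begin{enumerate}
\item The $R_j$ cover $\Omega$, and $\lambda(aR_j)\asymp1$ for $1\le a\le2B$.
\item Each $2BR_j$ meets at most $N_0$ of the discs $2BR_i$, where $N_0\lesssim1$.
\item There are $\psi_j\in C_c^\infty(2R_j)$ with $\psi_j\ge0$, $\sum_j\psi_j=1$ and $\tau|\db\psi_j|\lesssim1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a maximal family of disjoint discs $D_{\kappa/B}(z_j)$. Then (1) follows from \eqref{sv} and \eqref{engulf}, and (2) from \eqref{engulf} and a comparison of areas. For (3), take bump functions equal to $1$ on $R_j$ and supported in $2R_j$, and divide them by their sum. The family is infinite because each $\overline{R_j}$ is a compact subset of $\Omega$.
\end{proof}

We call $\{z_j\}$ a $\kappa$-lattice and write $k_j:=k_{z_j}$, $\tau_j:=\tau(z_j)$. Note that $2BR_j\subset D_{r_0}(z_j)$, so \eqref{triv} applies on $2BR_j$.

\begin{lemma}\label{local}
Let $\frac12\le a\le B$, and let $g\in\Hol(\Omega)$ vanish to order at least $m\ge0$ at $z_j$. Then
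$$\sup_{aR_j}|g/k_j|^2\lesssim2^{-m}\|g\|^2_{2aR_j}.$$
\end{lemma}
\begin{proof}
The function $F=g/k_j$ is holomorphic on $2aR_j$. By the Schwarz lemma, $\sup_{aR_j}|F|^2\le(2/3)^{2m}\sup_{\frac32aR_j}|F|^2$. The last supremum is $\lesssim\tau_j^{-2}\int_{2aR_j}|F|^2dA$ by subharmonicity. Now use \eqref{triv}.
\end{proof}

\section{The \texorpdfstring{$\db$}{d-bar} estimate without curvature}\label{sec:dbar}

We prove the dual form of Theorem \ref{dbar}.

\begin{proposition}\label{hardy}
For every Lipschitz function $\phi$ with compact support in $\Omega$,
$$\int_\Omega\frac{|\phi|^2}{\tau^2\omega}\,dA\lesssim\int_\Omega\frac{|\db\phi|^2}{\omega}\,dA.$$
\end{proposition}

\begin{proof}
The function $\sigma(z):=\inf_{w\in\Omega}(\tau(w)+|z-w|)$ is $1$-Lipschitz. Considering separately $w\in D_\eta(z)$ and $w\notin D_\eta(z)$, we see that $\min\{\eta,C_0^{-1}\}\tau\le\sigma\le\tau$. For $r>0$ let $\Omega_r:=\{z\in\Omega:r\le\sigma(z)\le er\}$.

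{\bf Step 1.} We show that there is $C_1$, independent of $r$ and $\phi$, such that
\begin{equation}\label{onescale}
\int_{\Omega_r}\frac{|\phi|^2}{\tau^2\omega}\,dA\le C_1\int_\Omega\frac{|\db\phi|^2}{\omega}\,dA.
\end{equation}
Put $v:=\omega^{-1/2}\db\phi$, a bounded function with compact support, and
$$\Pi(z,w):=\omega(z)^{1/2}K(w,z)\,\omega(w)^{1/2}.$$
The complex conjugate of $\Pi$ is the kernel of $\omega^{1/2}P\omega^{-1/2}$. Hence $\Pi$ is the kernel of a contraction on $L^2(\Omega,dA)$. Also $|\Pi(z,w)|\le\tau(z)^{-1}\tau(w)^{-1}$. The Cauchy--Pompeiu formula for $\phi K_z$ at the point $z$ reads
$$\phi(z)K(z,z)=\frac1\pi\int_\Omega\frac{K(w,z)\,\db\phi(w)}{z-w}\,dA(w).$$
Multiplying by $\tau(z)\omega(z)^{1/2}$, we obtain
\begin{equation}\label{repr}
\frac{\phi(z)}{\tau(z)\omega(z)^{1/2}}=\frac{\tau(z)}{\pi r}\int_\Omega\frac r{z-w}\,\Pi(z,w)v(w)\,dA(w).
\end{equation}
On $\Omega_r$ we have $r\le\tau\lesssim r$, so the factor before the integral is bounded.

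Fix $\vartheta\in C_c^\infty(\{|\zeta|<\eta\})$ with $0\le\vartheta\le1$ and $\vartheta=1$ near $0$. Let $m(\zeta):=(\vartheta(\zeta)-\vartheta(2\zeta))/\zeta$, so that $m\in C_c^\infty(\C)$. By telescoping,
\begin{equation}\label{split}
\frac1\zeta=\frac{\vartheta(\zeta)}\zeta+\sum_{l\ge1}2^{-l}m(2^{-l}\zeta),\qquad\zeta\ne0,
\end{equation}
and the series converges uniformly. We insert \eqref{split}, with $\zeta=(z-w)/r$, into \eqref{repr}.

If $z\in\Omega_r$ and $\vartheta(\zeta)\ne0$, then $w\in D_\eta(z)$, and so $|\Pi(z,w)|\le C_0r^{-2}$. The kernel coming from the first term of \eqref{split} is therefore at most $C_0r^{-1}|z-w|^{-1}\chi_{\{|z-w|<r\}}$ in modulus. By Young's inequality it defines an operator from $L^2(\Omega,dA)$ to $L^2(\Omega_r,dA)$ of norm at most $2\pi C_0$.

For the other terms write $m(\zeta)=\int_{\mathbb R^2}\widehat m(\xi)e^{i\xi\cdot\zeta}d\xi$, where $\widehat m\in L^1$ and the dot is the real scalar product. For any $s>0$,
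$$m(s(z-w))\,\Pi(z,w)=\int_{\mathbb R^2}\widehat m(\xi)\,e^{is\xi\cdot z}\,\Pi(z,w)\,e^{-is\xi\cdot w}\,d\xi.$$
For each $\xi$, the kernel $e^{is\xi\cdot z}\Pi(z,w)e^{-is\xi\cdot w}$ defines a contraction. By Minkowski's inequality, the $l$-th term of \eqref{split} thus contributes an operator of norm at most $2^{-l}\|\widehat m\|_{L^1}$. Summing over $l$ proves \eqref{onescale}.

{\bf Step 2.} We sum over the scales. Fix a real $\theta\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\theta(x-j)^2=1$. For a positive integer $L$ put $\theta_j:=\theta(L^{-1}\log\sigma-j)$. These functions are locally Lipschitz on $\Omega$, and $\sum_j\theta_j^2=1$. Since $|\nabla\sigma|\le1$ and $\sigma\asymp\tau$,
$$\sum_j|\db\theta_j|^2\le C_2L^{-2}\tau^{-2}\qquad\text{almost everywhere},$$
with $C_2$ independent of $L$. Each set $\{\theta_j\ne0\}$ is covered by $2L$ of the sets $\Omega_r$. Applying \eqref{onescale} to $\theta_j\phi$, we get
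\begin{align*}
\int_\Omega\frac{|\phi|^2}{\tau^2\omega}\,dA=\sum_j\int_\Omega\frac{|\theta_j\phi|^2}{\tau^2\omega}\,dA
&\le2LC_1\sum_j\int_\Omega\frac{|\db(\theta_j\phi)|^2}{\omega}\,dA\\
&\le4LC_1\int_\Omega\frac{|\db\phi|^2}\omega\,dA+\frac{4C_1C_2}L\int_\Omega\frac{|\phi|^2}{\tau^2\omega}\,dA.
\end{align*}
The last integral is finite. For $L=\lceil8C_1C_2\rceil$ the last term can be absorbed into the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dbar}]
By Proposition \ref{hardy} and the Cauchy--Schwarz inequality,
$$\Big|\int_\Omega g\phi\,dA\Big|\lesssim\|\tau g\|\Big(\int_\Omega\frac{|\db\phi|^2}\omega\,dA\Big)^{1/2},\qquad\phi\in C_c^\infty(\Omega).$$
So $\db\phi\mapsto-\int g\phi\,dA$ is a well-defined bounded functional on a subspace of $L^2(\omega^{-1}dA)$. By the Hahn--Banach theorem there is $u\in L^2_\omega$ with $\|u\|\lesssim\|\tau g\|$ and $\int u\,\db\phi\,dA=-\int g\phi\,dA$ for all $\phi\in C_c^\infty(\Omega)$. This means that $\db u=g$.
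\end{proof}

\section{Asymptotic behavior of singular values}\label{sec:main}

In this section $f\in\cS$, $0<\delta\le\delta_\omega$, $G:=G_\delta(f)$ and $N(t):=N(t,H_f)$.

\subsection{The counting function}
\begin{proof}[Proof of Theorem \ref{counting}]
{\bf Step 1: the upper bound.} Take a $\kappa$-lattice with $\kappa=\delta/(2B)$ and let $a_j:=G_{2\kappa}(f)(z_j)$. For $z\in R_j$, \eqref{engulf} gives $2R_j\subset D_\delta(z)$, and the two discs have comparable areas. Hence
\begin{equation}\label{aj}
a_j\lesssim G(z),\qquad z\in R_j.
\end{equation}
Let $h_j$ be the orthogonal projection of $f$ onto the holomorphic functions in $L^2(2R_j,dA)$. As in \cite{Lu}, put $f_1:=\sum_j\psi_jh_j$ and $f_2:=f-f_1$. Since $\sum_j\db\psi_j=0$,
$$f_2=\sum_j(f-h_j)\psi_j,\qquad\db f_1=\sum_j(h_j-f)\,\db\psi_j.$$
By Lemma \ref{lattice} and \eqref{triv}, every $g\in A^2_\omega$ satisfies
\begin{equation}\label{pieces}
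\|f_2g\|^2+\|\tau g\,\db f_1\|^2\lesssim\sum_j\|(f-h_j)g\|^2_{2R_j}\lesssim\sum_ja_j^2\sup_{2R_j}|g/k_j|^2.
\end{equation}

Fix $t>0$. Let $m_j:=\lceil2\log_2(a_j/t)\rceil$ if $a_j>t$, and $m_j:=0$ otherwise. Then $a_j^22^{-m_j}\le t^2$ and $m_j\le3\log_+(ea_j/t)$. By \eqref{aj} and Lemma \ref{lattice}, there is $C$ such that
$$M:=\sum_jm_j\lesssim\int_\Omega\log_+\frac{CG}t\,d\lambda.$$
We may assume $M<\infty$. Then $\{a_j\}$ is bounded, and by Lemma \ref{local} the right-hand side of \eqref{pieces} is $\lesssim\sup_ja_j^2\,\|g\|^2$. Theorem \ref{dbar} provides $u$ with $\db u=g\,\db f_1$ and $\|u\|\lesssim\|\tau g\,\db f_1\|$. The function $fg-(f_2g+u)=f_1g-u$ is holomorphic. So \eqref{minimal} and \eqref{pieces} give
\begin{equation}\label{upperform}
\|H_fg\|^2\lesssim\sum_ja_j^2\sup_{2R_j}|g/k_j|^2.
\end{equation}
This holds first for linear combinations of kernels, which shows that $H_f$ is bounded, and then for all $g\in A^2_\omega$.

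The functions that vanish to order at least $m_j$ at every $z_j$ form a closed subspace of codimension at most $M$. For such $g$, \eqref{upperform} and Lemma \ref{local} yield
$$\|H_fg\|^2\lesssim\sum_ja_j^22^{-m_j}\|g\|^2_{4R_j}\lesssim t^2\|g\|^2.$$
Thus $N(C't)\le M$ for some constant $C'$. Rescaling $t$ gives the upper bound.

{\bf Step 2: the lower bound.} We may assume that $H_f$ is bounded. We use test functions as in \cite{HV1}, together with a finite-dimensional trace estimate as in \cite{LWX}. Take a $\delta$-lattice, and let $Q_j:=BR_j$ and $b_j:=G_{B\delta}(f)(z_j)$. By \eqref{engulf}, $G\lesssim b_j$ on $R_j$. So for some $C$,
\begin{equation}\label{bj}
\lambda(\{G>Ct\})\lesssim\#\{j:b_j>t\}.
\end{equation}
Let $J$ be a finite set of indices with $b_j>t$. For $j\in J$, let $e_j$ be the component of $f$ orthogonal to the holomorphic functions in $L^2(Q_j,dA)$. Then $E_j:=\int_{Q_j}|e_j|^2dA\asymp b_j^2\tau_j^2$. Define
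$$\ell_j(g):=\frac1{E_j}\int_{Q_j}\frac g{k_j}\,|e_j|^2\,dA,\qquad g\in A^2_\omega.$$
We have $\ell_j(k_j)=1$, so $\|\ell_j\|\ge1$. By Lemma \ref{local}, $|\ell_j(g)|^2\lesssim\|g\|^2_{2Q_j}$, so $\sum_{j\in J}|\ell_j(g)|^2\lesssim\|g\|^2$.

By \eqref{hol}, $(e_jg-H_fg)/k_j$ is holomorphic and square integrable on $Q_j$. It is therefore orthogonal to $e_j$, and \eqref{triv} gives
$$|\ell_j(g)|^2=\frac1{E_j^2}\Big|\int_{Q_j}\frac{H_fg}{k_j}\,\overline{e_j}\,dA\Big|^2\le\frac1{E_j}\int_{Q_j}\Big|\frac{H_fg}{k_j}\Big|^2dA\lesssim\frac{\|H_fg\|^2_{Q_j}}{b_j^2}.$$
Summing, we get $t^2\sum_{j\in J}|\ell_j(g)|^2\lesssim\|H_fg\|^2$. By Lemma \ref{trace}, $\|H_fg\|\gtrsim t\|g\|$ on a subspace of dimension $\gtrsim\#J$. Hence $N(ct)\gtrsim\#J$ for some constant $c>0$. Taking the supremum over $J$, using \eqref{bj} and rescaling $t$, we obtain the lower bound.
\end{proof}

If $t>s_n(H_f)$, then $N(t)\le n$. The lower bound in \eqref{count} therefore implies
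\begin{equation}\label{lowerterm}
G^*(Cn)\le C\,s_n(H_f),\qquad n\in\N.
\end{equation}

\subsection{Doubling rates}
\begin{proof}[Proof of Theorem \ref{main}\,(1)]
Since $\rho$ is doubling, there are $D\ge1$ and $\gamma>0$ such that
\begin{equation}\label{growth}
\rho(x)\le D\Big(\frac{1+x}{1+y}\Big)^\gamma\rho(y),\qquad0\le y\le x.
\end{equation}
In particular, a bound $G^*\lesssim1/\rho$ on $\N$ extends to $[0,\infty)$. If $s_n(H_f)\lesssim1/\rho(n)$, then \eqref{lowerterm} with $n=\lfloor x/C\rfloor$ and \eqref{growth} give $G^*(x)\lesssim1/\rho(x)$ for all $x\ge0$.

Conversely, suppose that $G^*\lesssim1/\rho$. After multiplying $f$ by a constant, we may assume $G^*\le1/\rho$ on $[0,\infty)$. Let $x\ge0$ and $\varepsilon\in(0,1]$ satisfy $G^*(x)\le\varepsilon/\rho(x)$. We have $\int_0^x\log\frac{1+x}{1+y}\,dy\le x$. So \eqref{count} and \eqref{growth} give
$$N\Big(\frac{C\varepsilon}{\rho(x)}\Big)\le C\int_0^\infty\log_+\frac{\rho(x)G^*(y)}\varepsilon\,dy\le C\int_0^x\log\frac{\rho(x)}{\varepsilon\rho(y)}\,dy\le C'x\log\frac e\varepsilon,$$
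where $C'\ge1$ does not depend on $x$ or $\varepsilon$. Thus
\begin{equation}\label{eps}
s_n(H_f)\le\frac{C\varepsilon}{\rho(x)}\qquad\text{whenever }n\ge C'x\log\frac e\varepsilon.
\end{equation}
Taking $\varepsilon=1$ and $x=n/C'$, we get $s_n(H_f)\lesssim1/\rho(n)$. This proves \eqref{equiv}.

If $G^*(n)\asymp1/\rho(n)$, then \eqref{lowerterm} and \eqref{growth} also give $s_n(H_f)\gtrsim1/\rho(n)$. Finally, suppose that $s_n(H_f)\asymp1/\rho(n)$. Then $G^*\lesssim1/\rho$, and we normalize $f$ as above. If $G^*(x)\le\varepsilon/\rho(x)$, apply \eqref{eps} with $n=\lceil C'x\log(e/\varepsilon)\rceil$. By \eqref{growth},
$$1\lesssim\varepsilon\,\frac{\rho(n)}{\rho(x)}\lesssim\varepsilon\Big(\log\frac e\varepsilon\Big)^\gamma.$$
So $\varepsilon$ is bounded below independently of $x$, which means that $G^*\gtrsim1/\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lorentz}]
The inequality $\|G\|_{L^\infty}\lesssim\|H_f\|$ is \eqref{lowerterm} with $n=0$. The reverse inequality holds because $N(t)=0$ for $t>C\|G\|_{L^\infty}$.

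Let $\Phi(t):=t^p\lambda(\{G>t\})$. Up to constants depending on $p$ and $q$, the $p$-th powers of $\|G\|_{L^{p,q}(\lambda)}$ and $\|\{s_n(H_f)\}\|_{\ell^{p,q}}$ are the quasi-norms of $\Phi(t)$ and $t^pN(t)$ in $L^{q/p}(dt/t)$. We have $\int\log_+(CG/t)\,d\lambda\le\sum_{k\ge0}\lambda(\{G>e^kt/C\})$. Hence \eqref{count} gives
$$C^{-1-p}\,\Phi(Ct)\le t^pN(t)\le C^{1+p}\sum_{k\ge0}e^{-kp}\,\Phi(e^kt/C).$$
The quasi-norm of $L^{q/p}(dt/t)$ is dilation invariant, and its power $\min\{1,q/p\}$ is subadditive. This proves (1).

For (2), work in $L^2(D_\delta(z),dA)$ and write $f=c+u+v$. Here $c$ is constant, $u$ is holomorphic with mean zero, and $v$ is orthogonal to the holomorphic functions. The norm of $v$ is the distance from $f$ to the holomorphic functions. The function $\bar u$ is orthogonal to them too, so pairing $\bar f$ with $\bar u$ shows that the norm of $u$ is at most the corresponding distance for $\bar f$. Hence
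$$\max\{G_\delta(f),G_\delta(\bar f)\}\le MO_\delta(f)\le G_\delta(f)+G_\delta(\bar f).$$
So \eqref{count} holds, with a larger $C$, for $\max\{N(t,H_f),N(t,H_{\bar f})\}$ and $MO_\delta(f)$. The proofs of (1) and of Theorem \ref{main}\,(1) used only \eqref{count}.
\end{proof}

\section{Anti-analytic symbols}\label{sec:anti}

\begin{proof}[Proof of Theorem \ref{anti}]
Take $\delta=\delta_\omega$ and put $F:=\tau|\phi'|$. Expanding $\phi$ in a power series about $z$, we find
$$G_\delta(\bar\phi)(z)^2=\frac1{A(D_\delta(z))}\int_{D_\delta(z)}|\phi-\phi(z)|^2\,dA\ge\frac{\delta^2}2F(z)^2.$$
The first inequality in \eqref{termwise} now follows from \eqref{lowerterm}.

For $g\in A^2_\omega$ let $I(g):=\|Fg\|^2$. This is finite because $F$ is bounded. By Theorem \ref{dbar} and \eqref{minimal}, $H_{\bar\phi}$ is bounded and $\|H_{\bar\phi}g\|^2\lesssim I(g)$. Fix $t>0$ such that $E:=\{F>t\}$ has finite $\lambda$-measure, and take a $\delta$-lattice. Suppose that $g$ vanishes to order at least $m$ at $z_j$. Then so does the holomorphic function $\phi'g$, and \eqref{triv} and Lemma \ref{local} give
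\begin{equation}\label{small}
\|Fg\|^2_{R_j\cap E}\lesssim\lambda(R_j\cap E)\,\tau_j^2\sup_{R_j}\Big|\frac{\phi'g}{k_j}\Big|^2\lesssim2^{-m}\lambda(R_j\cap E)\,\|Fg\|^2_{2R_j}.
\end{equation}
Let $\varepsilon\in(0,1)$ and $m:=\lceil\log_2(1/\varepsilon)\rceil$. The set $J:=\{j:\lambda(R_j\cap E)>\varepsilon\}$ has at most $N_0\lambda(E)/\varepsilon$ elements. Let $V$ consist of the $g\in A^2_\omega$ that vanish to order at least $m$ at $z_j$ for every $j\in J$. For $g\in V$ we apply \eqref{small} with this $m$ when $j\in J$, and with $m=0$ when $j\notin J$. In both cases $\|Fg\|^2_{R_j\cap E}\lesssim\varepsilon\|Fg\|^2_{2R_j}$. Therefore
$$I(g)\le t^2\|g\|^2+\sum_j\|Fg\|^2_{R_j\cap E}\le t^2\|g\|^2+C_3\,\varepsilon\,I(g),\qquad g\in V,$$
where $C_3=C_3(\eta,C_0)\ge1$. Choose $\varepsilon=1/(2C_3)$. Then $I(g)\le2t^2\|g\|^2$ on $V$, and $V$ has codimension at most $m\,\#J\lesssim\lambda(E)$. Thus
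$$N(Ct,H_{\bar\phi})\le C\lambda(\{F>t\}),\qquad t>0.$$
Letting $t$ decrease to $F^*(n/C)$ gives the second inequality in \eqref{termwise}.

It remains to prove \eqref{exact}. By \eqref{termwise} it is enough to show that $F^*(x)\lesssim F^*(2x)$ for $x>0$. This follows from Kulikov's monotonicity theorem \cite{Ku}, but we give a short direct proof. Let $F_0:=(1-|z|^2)|\phi'|$, $d\lambda_0:=(1-|z|^2)^{-2}dA$ and $u:=\log_+(F_0/t)$. The set $U:=\{F_0>t\}$ is relatively compact in $\D$, and $u\in H^1_0(U)$. On $U$ we have $u_{xx}+u_{yy}=-4(1-|z|^2)^{-2}$. Hardy's inequality on the disc and integration by parts give
$$\int u^2\,d\lambda_0\le\int|\nabla u|^2\,dA=4\int u\,d\lambda_0.$$
By the Cauchy--Schwarz inequality, $\int u\,d\lambda_0\le4\lambda_0(U)$. By Chebyshev's inequality,
$$\lambda_0(\{F_0>e^8t\})\le\tfrac12\lambda_0(\{F_0>t\}),\qquad t>0.$$
Since $F\asymp F_0$ and $\lambda\asymp\lambda_0$, iteration gives $\lambda(\{F>C_4t\})\le\frac12\lambda(\{F>t\})$ for some $C_4$ depending only on $\omega$. Hence $F^*(x)\le C_4F^*(2x)$.
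\end{proof}

\section{Sharpness}\label{sec:sharp}

Our counterexamples are sums of indicator functions of discs. Let $D$ be a disc and let $2D$ be the concentric disc of twice the radius. If $g$ and $h$ are holomorphic on $2D$, then
\begin{equation}\label{jump}
\int_D|g|^2\,dA\le2\int_{2D}|\chi_Dg-h|^2\,dA.
\end{equation}
Indeed, the circular means of $|h|^2$ increase, so $\int_D|h|^2\le\int_{2D\setminus D}|h|^2$, while $|g|^2\le2|g-h|^2+2|h|^2$ on $D$.

\subsection{The condition on the rate}\label{sec:rate}
Let $\omega\in\cV(\Omega)$ and fix a $\delta$-lattice. For a set $J$ of indices put $q_J(g):=\sum_{j\in J}\|g\|^2_{R_j}$. The next lemma says that each disc can be made to contribute any prescribed number of singular values.

\begin{lemma}\label{many}
For every integer $L\ge1$ there is $c_L>0$ with the following property. Given $n\ge1$ and a finite set $J_0$ of indices, there is a set $J$ of $n$ indices such that:
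\begin{enumerate}
\item the discs $2R_j$, $j\in J$, are disjoint from each other and from all $2R_i$, $i\in J_0$;
\item $q_J(g)\ge c_L^2\|g\|^2$ on a subspace of $A^2_\omega$ of dimension at least $Ln$.
\end{enumerate}
\end{lemma}
\begin{proof}
Join $i$ and $j$ by an edge if $R_i\cap R_j\ne\emptyset$. This graph is infinite and connected, and its degrees are at most $N_0$. Let $J^p$ be the set of indices at graph distance at most $p$ from $J$.

For every $\varepsilon>0$ there is $C_\varepsilon$ such that $B^{2k+2}\le C_\varepsilon+\varepsilon(2B)^{2k+2}$ for all $k\in\N$. Expand $g/k_j$ in a power series about $z_j$ and use \eqref{triv}. After renaming $\varepsilon$, we obtain
$$\|g\|^2_{BR_j}\le C_\varepsilon\|g\|^2_{R_j}+\varepsilon\|g\|^2_{2BR_j}.$$
If $i$ and $j$ are adjacent, then $R_i\subset BR_j$. Summing over $j\in J$ gives $q_{J^1}(g)\le N_0C_\varepsilon q_J(g)+N_0^2\varepsilon\|g\|^2$. By induction, for all $p\ge1$ and $\varepsilon>0$ there is $C_{p,\varepsilon}$, independent of $J$, such that
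\begin{equation}\label{propagate}
q_{J^p}(g)\le C_{p,\varepsilon}\,q_J(g)+\varepsilon\|g\|^2,\qquad g\in A^2_\omega.
\end{equation}

We have $\langle g,k_i\rangle=g(z_i)/k_i(z_i)$. So Lemma \ref{local} with $a=\frac12$ gives $|\langle g,k_i\rangle|^2\le C_5\|g\|^2_{R_i}$. Take $p:=\lceil2C_5N_0L\rceil$. Choose $n$ indices that satisfy (1) and lie at mutual graph distances greater than $2p$. This is possible because each index excludes only finitely many others. For the resulting set $J$ we have $\#J^p\ge pn$.

Now apply Lemma \ref{trace} to the functionals $\langle\cdot,k_i\rangle$, $i\in J^p$, with $\beta=C_5N_0$. It gives a subspace of dimension at least $Ln$ on which $q_{J^p}(g)\ge\|g\|^2/(2C_5)$. Then \eqref{propagate} with $\varepsilon=1/(4C_5)$ proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(2)]
Fix an integer $M$ with $\lambda(BR_j)\le M/2$ for all $j$. Since $\rho$ is not doubling, it is unbounded and $\limsup_{n\to\infty}\rho(3Mn)/\rho(Mn)=\infty$. Choose positive integers $n_k$, $k\ge1$, with
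$$n_{k+1}\ge2n_k,\qquad c_k\,\rho(3Mn_k)\ge k\,\rho(Mn_k),$$
where $c_k$ comes from Lemma \ref{many}. Apply that lemma successively with $L=k$, $n=n_k$ and $J_0=J_1\cup\dots\cup J_{k-1}$ to obtain sets $J_k$. Define
$$f:=\sum_{k\ge1}\alpha_k\sum_{j\in J_k}\chi_{R_j},\qquad\alpha_k:=\frac1{\rho(Mn_k)}.$$
This function is bounded, so $f\in\cS$.

If $G_\delta(f)(z)>t$, then $D_\delta(z)$ meets some $R_j$ with $j\in J_k$ and $\alpha_k>t$, and then $z\in BR_j$. Therefore
$$\lambda(\{G_\delta(f)>t\})\le\frac M2\sum_{k:\,\alpha_k>t}n_k\le M\max\{n_k:\alpha_k>t\},$$
where an empty maximum is $0$. If $t=1/\rho(x)$ and $\alpha_k>t$, then $Mn_k<x$. Hence $(G_\delta(f))^*(x)\le1/\rho(x)$ for all $x\geq 0$. The function $G_\delta(f)$ is bounded and its superlevel sets have finite measure, so $H_f$ is compact by \eqref{count}.

Let $j\in J_k$. On $2R_j$ we have $f=\alpha_k\chi_{R_j}$. By \eqref{hol}, \eqref{triv} and \eqref{jump}, it follows that $\alpha_k^2\|g\|^2_{R_j}\lesssim\|H_fg\|^2_{2R_j}$. Thus $\|H_fg\|^2\gtrsim\alpha_k^2q_{J_k}(g)$, and Lemma \ref{many} gives
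$$s_{kn_k-1}(H_f)\gtrsim c_k\alpha_k\ge\frac k{\rho(3Mn_k)},$$
with a constant independent of $k$. For fixed $\Lambda$ and large $k$ we have $(kn_k-1)/\Lambda\ge3Mn_k$. This proves the assertion.
\end{proof}

\subsection{The condition on the weight}
\begin{proof}[Proof of Theorem \ref{main}\,(3)]
We first claim that
\begin{equation}\label{unbounded}
\sup\{\tau(w)/\tau(z):z\in\Omega,\ w\in D_\delta(z)\}=\infty.
\end{equation}
Suppose instead that this supremum is $M<\infty$. Assume that $\tau(w)<\tau(z)/(2M)$ for some $w\in D_{\delta/(2M)}(z)$. Since $\tau$ is continuous, the segment $[z,w]$ contains a point $\zeta$ with $\tau(\zeta)=\tau(z)/(2M)$. Then $z\in D_\delta(\zeta)$, so $\tau(z)\le M\tau(\zeta)=\tau(z)/2$, which is absurd. Hence \eqref{sv} holds with $\eta=\min\{1,\delta/(2M)\}$ and $C_0=2M$. This contradicts $\omega\notin\cV(\Omega)$ and proves \eqref{unbounded}.

Choose $\zeta_k\in\Omega$ and $w_k\in D_\delta(\zeta_k)$, $k\ge1$, with $\tau(w_k)\ge4^k\tau(\zeta_k)$. The sequence $\{w_k\}$ has no limit point in $\Omega$. Indeed, along a subsequence converging to $w\in\Omega$ we would have $\tau(\zeta_k)\to0$ and hence $\zeta_k\to w$, contrary to $\tau(w)>0$. Passing to a subsequence, we may assume that the $w_k$ are distinct. Choose discs $U_k$ with centre $w_k$ and radius $r_k$ so small that the closures of the $2U_k$ are disjoint, $\overline{2U_k}\subset D_\delta(\zeta_k)$, and
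$$K(w,w)\le2K(w_k,w_k),\qquad\omega(w)\le2\omega(w_k)\qquad\text{for }w\in2U_k.$$
Define
$$f:=\sum_{k\ge1}\frac{2^{-k}\tau(w_k)}{r_k}\,\chi_{U_k}.$$
If $g\in A^2_\omega$ vanishes to order at least $m$ at $w_k$, the Schwarz lemma gives $|g|^2\le2\cdot4^{-m}K(w_k,w_k)\|g\|^2$ on $U_k$. Hence
$$\|fg\|^2_{U_k}\le4\pi\,4^{-k-m}\|g\|^2.$$
With $m=0$ this shows that $f\in\cS$ and that $H_f$ is bounded. If $g$ vanishes to order at least $n$ at $w_1,\dots,w_n$, we get $\|H_fg\|^2\le\|fg\|^2\le4\pi\,4^{-n}\|g\|^2$. So $s_{n^2}(H_f)\lesssim2^{-n}$, and therefore $s_n(H_f)\lesssim2^{-\sqrt n}$.

On the other hand, for $z$ in a neighbourhood of $\zeta_k$ we have $2U_k\subset D_\delta(z)$ and $\tau(z)\le2\tau(\zeta_k)$. For such $z$, \eqref{jump} gives
$$G_\delta(f)(z)^2\ge\frac{4^{-k}\tau(w_k)^2}{2\delta^2\tau(z)^2}\ge\frac{4^k}{8\delta^2}.$$
Thus $(G_\delta(f))^*(0)=\infty$. A doubling rate grows at most polynomially. For every such rate, the left-hand side of \eqref{equiv} therefore holds and the right-hand side does not.
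\end{proof}

\subsection{Two examples}
By Theorem \ref{anti}, the lower bound in \eqref{count} is attained, up to constants, by anti-analytic symbols. The upper bound is attained as well.

\begin{example}\label{log}
Let $\Omega=\D$ and $\omega\equiv1$, and let $f=\chi_{\{|z|<r\}}$ with $\frac12\le r<1$. Then $G_\delta(f)\le1$, and $G_\delta(f)(z)=0$ unless $D_\delta(z)$ meets the circle of radius $r$. The set of such $z$ has $\lambda$-measure $\lesssim(1-r)^{-1}$.

The operator $Tg:=P(fg)$ has the monomials as eigenvectors, with eigenvalues $x_k=r^{2k+2}$, and $H_f^*H_f=T-T^2$. Let $0<t\le\frac18$. Each $k$ with $2t^2<x_k\le\frac12$ gives a singular value greater than $t$. Counting these $k$, we get
$$N(t,H_f)\ge\frac{\log(1/(2t))}{2\log(1/r)}\gtrsim\frac{\log(1/t)}{1-r}\gtrsim\int_\D\log_+\frac{C\,G_\delta(f)}t\,d\lambda,$$
uniformly in $r$ and $t$.
\end{example}

\begin{example}\label{exterior}
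Let $\Omega=\{|z|>1\}$ and $\omega(z)=e^{-|z|^2}$. We show that $\omega\in\cW(\Omega)$, and that no weight comparable to $\omega$ belongs to $\cW^*(\Omega)$.

Put $d(z):=\min\{1,|z|-1\}$. The sub-mean value inequality for $|g(w)e^{-\bar zw}|^2$ on the disc $\{|w-z|<d(z)\}$ gives $\omega(z)K(z,z)\lesssim d(z)^{-2}$. The reverse inequality follows by testing with $e^{\bar zw}$ when $|z|\ge2$, and with $(w-1/\bar z)^{-2}$ when $|z|<2$. So $\tau\asymp d$. This gives \eqref{sv}, (H1) and (H3), and then (H4) follows from Lemma \ref{kernel}. Condition (H2) holds because \eqref{triv} and subharmonicity give $|\langle K_\zeta,k_z\rangle|\lesssim\|K_\zeta\|_{D_{r_0}(z)}$, which tends to $0$ as $z\to\partial_\infty\Omega$.

Now let $e^{-\varphi}\asymp\omega$ with $\varphi\in C^2$. The function $\tau$ of this weight is again comparable to $d$. If \eqref{curv1} held, the mean $\mu(x)$ of $\varphi$ over $\{|z|=e^x\}$ would satisfy $\mu''(x)\gtrsim x^{-2}$ for small $x>0$. This is impossible, since $\varphi$ is bounded near the unit circle. If \eqref{curv2} held, then for real $u\in C_c^\infty(\Omega)$ we would have
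$$\int u^2\Delta\psi\,dA=-2\int u\,\db u\,\partial\psi\,dA\le\Big(\int u^2\Delta\psi\,dA\Big)^{1/2}\Big(\int|\nabla u|^2\,dA\Big)^{1/2}.$$
As $\Delta\psi\gtrsim1$, this would give $\int u^2\,dA\lesssim\int|\nabla u|^2\,dA$. That is false, because $\Omega$ contains arbitrarily large discs.
\end{example}

\begin{thebibliography}{99}

\bibitem{An} A. Ancona, \emph{On strong barriers and an inequality of Hardy for domains in $\mathbb R^n$}, J. London Math. Soc. (2) \textbf{34} (1986), 274--290.

\bibitem{BEMN} M. Bourass, O. El-Fallah, I. Marrhich and H. Naqos, \emph{On singular values of Hankel operators on Bergman spaces}, J. Funct. Anal. \textbf{283} (2022); arXiv:2102.01743.

\bibitem{EE} O. El-Fallah and M. El Ibbaoui, \emph{Trace estimates of Toeplitz operators on Bergman spaces and applications to composition operators}, Rev. Mat. Iberoam. \textbf{38} (2022); arXiv:2101.12268.

\bibitem{EMMN} O. El-Fallah, H. Mahzouli, I. Marrhich and H. Naqos, \emph{Asymptotic behavior of eigenvalues of Toeplitz operators on the weighted analytic spaces}, J. Funct. Anal. \textbf{270} (2016), 4614--4630.

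\bibitem{FWZ} Z. Fan, X. Wang and Z. Zeng, \emph{IDA function and asymptotic behavior of singular values of Hankel operators on weighted Bergman spaces}, arXiv:2410.20082.

\bibitem{HV1} Z. Hu and J. A. Virtanen, \emph{Schatten class Hankel operators on the Segal--Bargmann space and the Berger--Coburn phenomenon}, Trans. Amer. Math. Soc. \textbf{375} (2022), 3733--3753.

\bibitem{HV2} Z. Hu and J. A. Virtanen, \emph{IDA and Hankel operators on Fock spaces}, Anal. PDE \textbf{16} (2023), 2041--2077.

\bibitem{Ku} A. Kulikov, \emph{Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. \textbf{32} (2022), 938--949.

\bibitem{LWX} G. Liu, X. Wang and J. Xia, \emph{Approximation numbers of Hankel operators on weighted Fock spaces and the Berger--Coburn phenomenon}, arXiv:2611.22271.

\bibitem{Lu} D. H. Luecking, \emph{Characterizations of certain classes of Hankel operators on the Bergman spaces of the unit disk}, J. Funct. Anal. \textbf{110} (1992), 247--271.

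\bibitem{MO} J. Marzo and J. Ortega-Cerd\`a, \emph{Pointwise estimates for the Bergman kernel of the weighted Fock space}, J. Geom. Anal. \textbf{19} (2009), 890--910.

\bibitem{Wa} A. Wannebo, \emph{Hardy inequalities}, Proc. Amer. Math. Soc. \textbf{109} (1990), 85--95.

\end{thebibliography}

\end{document}
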